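\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Hilbert cubes in the squares from points on a circle]{Hilbert cubes of dimension 3 in the squares from rational points on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner, Elsholtz and Ulas proved that there are $\gg N^{1/4}$ reduced tuples $(a_0,a_1,a_2,a_3)\in[0,N]^4$ for which the Hilbert cube
\[
a_0+\{0,a_1\}+\{0,a_2\}+\{0,a_3\}
\]
consists of squares. They also showed that, over all such cubes with positive entries, each ratio $a_i/a_j$ with $i<j$ takes a dense set of positive values. We give a short proof of both statements, which can be checked entirely by hand. It uses only the relation $3^2+4^2=5^2$ and the rational points of the circle $x^2+y^2=481$. A second, independent construction improves the lower bound to $N^{1/4}\log N$.
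\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\N$ be the set of positive integers and let $\mathcal S=\{0,1,4,9,\ldots\}$. The \emph{Hilbert cube} with base point $a_0$ and nonzero generators $a_1,\ldots,a_d$ is the sumset
\[
H(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}.
\]
In the terminology of \cite{BEU}, an integer tuple $(a_0,\ldots,a_d)$ of this kind is a \emph{presentation} of dimension $d$. It is \emph{reduced} when its entries have greatest common divisor $1$ and $0<a_1\leq\cdots\leq a_d$.

Such sets go back to Hilbert \cite{Hilbert}. The question whether cubes in $\mathcal S$ have bounded dimension is due to Brown, Erd\H{o}s and Freedman \cite{BEF}, and Cilleruelo and Granville \cite{CG} noted that the answer is yes under the Bombieri--Lang conjecture. Unconditionally, a cube in $\mathcal S\cap[1,N]$ has dimension $O(\log\log N)$. This result of Dietmann and Elsholtz \cite{DE} sharpens an earlier one of Hegyv\'ari and S\'ark\"ozy \cite{HS}. See \cite{CMY,DER} for recent work on cubes in arithmetic sets, and \cite{Choudhry} for parametric families of sumsets $A+B\subset\mathcal S$.

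Bremner, Elsholtz and Ulas \cite{BEU} made a systematic study of dimension $3$. The smallest cube with distinct positive entries found in their search is
\begin{equation}\label{eq:smallest}
H(10^2;2400,4389,8736)=\{10^2,50^2,67^2,83^2,94^2,106^2,115^2,125^2\}.
\end{equation}
Let $H_3(N)$ count the reduced presentations $(a_0,a_1,a_2,a_3)\in[0,N]^4$ whose cubes lie in $\mathcal S$, and put
\[
\mathcal H_+=\{(a_0,a_1,a_2,a_3)\in\N^4:\ H(a_0;a_1,a_2,a_3)\subset\mathcal S\}.
\]
Our purpose is to give a simple proof of their main results \cite[Theorem~1.4 and Corollary~1.7]{BEU}, which read as follows.

\begin{thm}\label{thm:main}
We have $H_3(N)\gg N^{1/4}$.
\end{thm}

\begin{cor}\label{cor:dense}
For $0\leq i<j\leq3$, the set
\[
H_{i,j}=\{a_i/a_j:\ (a_0,a_1,a_2,a_3)\in\mathcal H_+\}
\]
is dense in $(0,\infty)$.
\end{cor}

The proof of the theorem in \cite{BEU} reduces the eight square conditions to a family of elliptic curves and parametrizes some singular members of the family. This produces forms of bidegree $(20,8)$ in four variables, which are then specialized to four binary forms of degree $8$. The proof of the corollary uses in addition a family of degree $10$, obtained by doubling a point on another elliptic curve.

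We obtain both results from the single cube
\[
H\bigl((12-5w)^2;\ 240w,\ 81-9w^2,\ 256-16w^2\bigr).
\]
Six of its elements are squares for every $w$, and the other two are $481\pm120w$. Signs, ordering, injectivity and density can all be read off from these polynomials of degree at most $2$. After a substitution, this cube gives the same family as the binary forms of \cite{BEU} (see Remark~\ref{rem:compare}). What is new is its description in terms of $w$, which removes the elliptic curves, the large polynomial identities and the need for a second family. We keep from \cite{BEU} the general plan of counting parameters by height, dividing out a common square factor, and deducing density from continuity.

We also give a different construction, which attaches a cube to three rational points on a circle. It is again elementary, and it proves the conjecture of \cite[Section~7]{BEU} that $H_3(N)/N^{1/4}\to\infty$.

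\begin{thm}\label{thm:log}
We have $H_3(N)\gg N^{1/4}\log N$.
\end{thm}

Theorem~\ref{thm:main} and Corollary~\ref{cor:dense} are proved in Sections~\ref{sec:main} and~\ref{sec:dense}. Those proofs do not depend on Section~\ref{sec:log}, which treats Theorem~\ref{thm:log}.

\section{Notation}\label{sec:notation}

The relations $f\ll g$, $g\gg f$ and $f=O(g)$ mean that $|f|\leq Cg$ for some constant $C$ and all sufficiently large values of the variable. Fractions $u/v$ are written in lowest terms with $v\geq1$. We use the classical parametrization
\[
\zeta(t)=\frac{1-\mathrm it}{1+\mathrm it}=e^{-2\mathrm i\arctan t}\qquad(t\in\R)
\]
of the unit circle. It is injective, and $(u^2+v^2)\zeta(u/v)\in\Z[\mathrm i]$.

Two standard facts will be needed. First, for a fixed bounded interval $I$ of length $|I|>0$,
\begin{equation}\label{eq:farey}
\#\{u/v\in I:\ v\leq B\}\gg B^2.
\end{equation}
Indeed, without the coprimality condition there are $\frac12|I|B^2+O(B)$ pairs $(u,v)$, so by M\"obius inversion the count is $3\pi^{-2}|I|B^2+O(B\log B)$.

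Second, rational cubes can be scaled to reduced ones. Suppose that $0<a_1\leq a_2\leq a_3$ and that $H(a_0;a_1,a_2,a_3)$ consists of squares of rational numbers with a common denominator $K$. After multiplication by $K^2$ the cube lies in $\mathcal S$. The greatest common divisor of the four integers $K^2a_i$ equals that of the eight elements of this cube, so it is a square. Dividing by it, we get a reduced presentation whose cube lies in $\mathcal S$. We call this the \emph{reduction} of $(a_0,a_1,a_2,a_3)$. It has the same ratios as the original tuple, and its entries are at most $K^2\max_i a_i$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Construction of the family}
Let $x,y$ be rational numbers with $x^2+y^2=481$. Put $w=xy/60$ and
\begin{equation}\label{eq:family}
a_0=(12-5w)^2,\qquad a_1=240w,\qquad a_2=81-9w^2,\qquad a_3=256-16w^2.
\end{equation}
Then
\begin{alignat*}{2}
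a_0&=144-120w+25w^2&&=(12-5w)^2,\\
a_0+a_2&=225-120w+16w^2&&=(15-4w)^2,\\
a_0+a_3&=400-120w+9w^2&&=(20-3w)^2,\\
a_0+a_2+a_3&=481-120w&&=(x-y)^2.
\end{alignat*}
Adding $a_1$ turns $-120w$ into $+120w$ in each line. Hence
\begin{equation}\label{eq:cube}
H(a_0;a_1,a_2,a_3)=\{(12\pm5w)^2,\ (15\pm4w)^2,\ (20\pm3w)^2,\ (x\pm y)^2\}.
\end{equation}

Since $481=20^2+9^2$, we may take
\[
x+\mathrm iy=(20+9\mathrm i)\,\zeta(t)
\]
for any rational $t$. Let $t_0$ be the real number for which this point is $(\sqrt{481},0)$. As $t$ increases from $0$ to $t_0$, the argument $\theta$ of $x+\mathrm iy$ decreases from $\arctan(9/20)<\pi/4$ to $0$. Thus $w=\frac{481}{120}\sin2\theta$ decreases continuously and strictly from $3$ to $0$.

\subsection{Counting the presentations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I\subset(0,t_0)$ be the interval on which $0<w<1/3$. There we have
\[
0<a_1<80<a_2<81<254<a_3<256\qquad\text{and}\qquad a_0<144.
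\]
Let $t=u/v\in I$ with $v\leq B$. The eight numbers whose squares appear in \eqref{eq:cube} have the common denominator $K=60(u^2+v^2)^2\ll B^4$. The reduction of \eqref{eq:family} therefore has entries at most $256K^2\leq CB^8$, with $C$ an absolute constant.

Different values of $t$ give different reductions, because
\[
\frac{a_1}{a_2}=\frac{240w}{81-9w^2}
\]
is strictly increasing in $w$. Taking $B=(N/C)^{1/8}$ in \eqref{eq:farey}, we obtain $H_3(N)\gg B^2\gg N^{1/4}$.
\end{proof}

Since $a_1<a_2$ and $a_1+a_2<a_3$, each cube counted here consists of eight distinct squares.

\begin{exam}
For $t=1/5$ we have $(x,y)=(285/13,8/13)$ and $w=38/169$. The reduction is $(1838^2,1541280,2300445,7288512)$, and its cube is
\[
\{1838^2,\ 2218^2,\ 2383^2,\ 2687^2,\ 3266^2,\ 3494^2,\ 3601^2,\ 3809^2\}.
\]
\end{exam}

\section{Proof of Corollary~\ref{cor:dense}}\label{sec:dense}

\begin{proof}
The values of $w$ at rational $t\in(0,t_0)$ are dense in $(0,3)$, and they remain so if $w=12/5$ is discarded. For each remaining value, the four entries of \eqref{eq:family} are positive, so by \eqref{eq:cube} a multiple of this tuple lies in $\mathcal H_+$. The continuous functions
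\[
\frac{a_0}{a_1}=\frac{(12-5w)^2}{240w}\quad\text{on }(0,12/5),
\qquad
\frac{a_1}{a_2}=\frac{240w}{81-9w^2}\quad\text{on }(0,3)
\]
tend to $0$ at one endpoint and to $\infty$ at the other. Hence $H_{0,1}$ and $H_{1,2}$ are dense in $(0,\infty)$. Permuting $a_1,a_2,a_3$ preserves $\mathcal H_+$, so every $H_{i,j}$ equals one of these two sets.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

\subsection{Construction of a cube from three points on a circle}
In this section, $j,k,l$ denote $1,2,3$ in any order.

\begin{lem}\label{lem:three}
Let $z_j=x_j+\mathrm iy_j$ be three complex numbers with
\begin{equation}\label{eq:surface}
|z_1|=|z_2|=|z_3|,\qquad x_1+x_2+x_3=0.
\end{equation}
Put $m=|z_1|^2+x_1x_2+x_1x_3+x_2x_3$ and $g_j=4x_jy_j(m+x_kx_l)$. For $\sigma\in\{\pm1\}^3$ let
\[
F(\sigma)=\sum_j\sigma_jx_jy_j+\sum_{j<k}\sigma_j\sigma_ky_jy_k-m.
\]
Then $F(\sigma)^2=c-\sigma_1g_1-\sigma_2g_2-\sigma_3g_3$ with $c$ independent of $\sigma$. In particular, if $g_1g_2g_3\neq0$, the numbers $F(\sigma)^2$ form a Hilbert cube with generators $2|g_1|$, $2|g_2|$, $2|g_3|$.
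\end{lem}

\begin{proof}
Since $x_l(x_j+x_k)=-x_l^2$, we have $m=y_l^2+x_jx_k$. Expand $F(\sigma)^2$ using $\sigma_j^2=1$. The coefficient of $\sigma_1\sigma_2\sigma_3$ is $2y_1y_2y_3(x_1+x_2+x_3)=0$. The coefficient of $\sigma_j\sigma_k$ is $2y_jy_k(x_jx_k+y_l^2-m)=0$. The coefficient of $\sigma_j$ is
\[
2y_j(x_ky_k^2+x_ly_l^2-mx_j)=2y_j\bigl(m(x_k+x_l-x_j)-2x_1x_2x_3\bigr)=-g_j.\qedhere
\]
\end{proof}

Any three points on a circle about the origin satisfy \eqref{eq:surface} once they are rotated so that their sum is purely imaginary. Explicitly, for $t_1,t_2\in\R$ put
\begin{equation}\label{eq:rotate}
\zeta_1=\zeta(t_1),\quad\zeta_2=\zeta(t_2),\quad\zeta_3=1,\qquad
z_j=\mathrm i\,\zeta_j\,(\bar\zeta_1+\bar\zeta_2+\bar\zeta_3).
\end{equation}
Then $|z_j|=|\zeta_1+\zeta_2+\zeta_3|\leq3$ and $z_1+z_2+z_3=\mathrm i\,|\zeta_1+\zeta_2+\zeta_3|^2$, so \eqref{eq:surface} holds.

\begin{exam}\label{ex:three}
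For $(t_1,t_2)=(1/2,3/5)$ we find
\[
(z_1,z_2,z_3)=\tfrac{11}{85}\,(5+20\mathrm i,\ 8+19\mathrm i,\ -13+16\mathrm i).
\]
If the factor $11/85$ is dropped, then $m=296$ and the generators are $153600$, $280896$ and $559104$. The resulting cube is $64$ times the cube \eqref{eq:smallest}.
\end{exam}

\subsection{Counting the presentations}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Example~\ref{ex:three} and continuity, there are bounded open intervals $I_1\ni1/2$ and $I_2\ni3/5$ such that $g_1g_2g_3\neq0$ on $I_1\times I_2$. Let $t_1=u_1/v_1\in I_1$ and $t_2=u_2/v_2\in I_2$, and put $D=(u_1^2+v_1^2)(u_2^2+v_2^2)$. By \eqref{eq:rotate},
\[
Dz_j=\mathrm iD(1+\zeta_j\bar\zeta_k+\zeta_j\bar\zeta_l)\in\Z[\mathrm i].
\]
Each $F(\sigma)$ is an integral quadratic form in the $x_j$ and $y_j$. The $F(\sigma)$ are therefore bounded rational numbers with the common denominator $D^2$. Sort the generators in Lemma~\ref{lem:three} and take the reduction. Its entries are $O(D^4)$, and hence at most $C(v_1v_2)^8$ for some constant $C$.

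We claim that a given reduced presentation arises from at most $2^8\cdot8!$ pairs $(t_1,t_2)$. Once an order and signs are chosen for the square roots of its eight sums, it determines the values $F(\sigma)$ up to a common factor. These values determine the coefficients $x_jy_j$ and $y_jy_k$ of the multilinear polynomial $F$ up to the same factor. As $y_1y_2y_3\neq0$, quotients of these coefficients give $x_1/y_3$, $x_2/y_3$, $y_1/y_3$ and $y_2/y_3$. Since $x_3=-x_1-x_2$, we recover $\zeta(t_1)=z_1/z_3$ and $\zeta(t_2)=z_2/z_3$, which proves the claim.

It remains to count the pairs with $v_1v_2\leq B$, where $B=(N/C)^{1/8}$. We apply \eqref{eq:farey} first to $I_2$, and then to $I_1$ together with partial summation. This gives
\[
H_3(N)\gg\sum_{\substack{u_1/v_1\in I_1\\ v_1\leq\sqrt B}}\Bigl(\frac{B}{v_1}\Bigr)^2\gg B^2\log B\gg N^{1/4}\log N.\qedhere
\]
\end{proof}

\section{Further remarks}\label{sec:remarks}

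\begin{rem}
The constants in \eqref{eq:family} are explained as follows. The three pairs $(12\pm5w)^2$, $(15\pm4w)^2$ and $(20\pm3w)^2$ have the same difference because $12\cdot5=15\cdot4=20\cdot3$. To complete a cube, the fourth pair must be the second plus the third minus the first. In general this would require two quadratic polynomials in $w$ to be squares, which defines a curve of genus one. The relation $3^2+4^2=5^2$ cancels the quadratic terms, and the remaining conditions define a circle.
\end{rem}

\begin{rem}\label{rem:compare}
Put $t=H/G$ and multiply \eqref{eq:family} by $900(G^2+H^2)^4$. The result is the tuple $(F_0,F_3,F_1,F_2)$ of binary forms used in \cite[Section~4.1]{BEU}. Another family of degree $8$, built from right triangles of equal area, appears for a different purpose in \cite[Section~6]{BEU}. That family has $a_1=a_2$, so its cubes have at most six elements.
\end{rem}

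The upper bound in \cite[Theorem~1.5]{BEU} is $H_3(N)\ll_\varepsilon N^{1+\varepsilon}$, and the computations reported there suggest an exponent above $1/2$. A first step towards the true order of magnitude, which is asked for in \cite[Section~7]{BEU}, would be to answer the following question.

\begin{prob}
Is $H_3(N)\gg N^{1/4+\delta}$ for some $\delta>0$?
\end{prob}

\end{document}
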